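\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Lu}{\mathrm{L}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Non-uniqueness of vector-valued optimal Lipschitz extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is an optimal Lipschitz extension determined by its boundary values? For scalar functions the answer is yes, by a theorem of Jensen. Sheffield and Smart introduced \emph{tight} maps as the vector-valued analogue and asked the same question about them. We show that the answer is no whenever the domain and the target have dimension at least two. Already the function $z^2$ on the unit circle has a continuum of $C^1$ tight extensions to the disc. We also construct two distinct classical solutions of the associated infinity Laplace system with the same Lipschitz boundary values. Hence no change of definition that retains the classical solutions can restore uniqueness.
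\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $U\subseteq\R^n$ be bounded and open, and let $g:\partial U\to\R^m$ be Lipschitz. An extension $u$ of $g$ is \emph{absolutely minimizing Lipschitz (AML)} if $\Lip(u,V)=\Lip(u,\partial V)$ for all open $V\subseteq U$. For $m=1$, Jensen \cite{Jensen} proved that there is exactly one AML extension, the viscosity solution of $\Delta_\infty u=0$. For $m>1$ there can be many, and Sheffield and Smart \cite{SS} proposed a stronger criterion. Write $\Lu u(x):=\inf_{r>0}\Lip(u,U\cap B_r(x))$. Given Lipschitz maps $u,v:\bar U\to\R^m$ with the same boundary values, they call $v$ \emph{tighter} than $u$ if
\[
\sup\{\Lu u:\Lu v<\Lu u\}>\sup\{\Lu v:\Lu v>\Lu u\},
\]
where $\sup\emptyset=0$. A map that admits no tighter one is \emph{tight}.

They proved that on a finite graph the tight extension exists, is unique, and is the limit of the $p$-harmonic extensions. Their main open problem \cite[Question 5.1]{SS} asks for existence and uniqueness in the continuum. They also leave open the possibility that a good theory requires a modified definition. We show that uniqueness fails for all $n,m\geq2$, for their definition and for every modification that retains the classical solutions. We do not address existence.

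\subsection{Tight extensions of $z^2$}

The map $z\mapsto z^2$ is tight \cite[Theorem 1.6]{SS}. It is the example used in \cite[Section 3.1]{SS} to show how tightness discards unwanted AML extensions. Our first result says that it can be altered in an arbitrarily small disc without losing tightness.

\begin{theorem}\label{Web}
There is a map $u\in C^1(\C,\C)$ such that
\begin{enumerate}
\item $u(z)=z^2$ for $|z|\geq1$;
\item $Du$ has two distinct singular values almost everywhere in $B_1(0)$;
\item $u$ is tight on $B_R(0)$ for every $R\geq1$.
\end{enumerate}
Consequently the maps $r^2u(z/r)$, $0<r\leq1$, are distinct tight extensions to the unit disc of the function $z^2$ on the unit circle.
\end{theorem}

The map $u$ sends the level curves of $\Lu u$ in the unit disc to polygons, and it is conformal only over their vertices. Tightness leaves some freedom in how the vertices move from one level to the next. We use it to merge them in pairs infinitely many times, starting from a circle and ending with a fixed number of sides.

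\subsection{Classical solutions}

One might hope to exclude these maps by strengthening the definition. Indeed, they are not limits of the $p$-harmonic extensions of their boundary values (Remark \ref{pz2}). Our second result limits what any strengthening can achieve.

A continuous unit vector field $a$ is a \emph{principal direction field} for $u$ if it spans the top eigenspace of $Du^tDu$ at each point. Write $u_a:=Du\,a$. By \cite[Theorem 1.5]{SS}, a smooth map with a principal direction field is tight exactly when
\begin{equation}\label{pde}
(u_a)_a=0 .
\end{equation}
This system is the formal limit of the Euler--Lagrange equations for $\int|Du|^p$, and for $m=1$ it is the infinity Laplace equation. By a \emph{classical solution} we mean a $C^\infty$ map that has a principal direction field and satisfies \eqref{pde}.

\begin{theorem}\label{Cl}
There are a Jordan domain $U\subseteq\R^2$, whose boundary is smooth except at one point, and Lipschitz maps $u,v:\bar U\to\R^2$ such that
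\begin{enumerate}
\item $u=v$ on $\partial U$, but $u\not\equiv v$;
\item $u$ and $v$ are tight, are classical solutions of \eqref{pde} in $U$, and satisfy $\frac12\leq|Du|,|Dv|\leq1$;
\item on each open $V\Subset U$, both are $C^\infty$ limits of $p$-harmonic maps as $p\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{All}
Let $n,m\geq2$. There are a bounded domain in $\R^n$ with real analytic boundary and real analytic boundary data with values in $\R^m$ that have a continuum of tight extensions. Moreover, every class of maps from bounded domains of $\R^n$ to $\R^m$ that contains the Lipschitz classical solutions of \eqref{pde} contains two distinct maps with the same boundary values.
\end{corollary}

Thus Jensen's theorem has no vector-valued analogue for any notion of generalized solution of \eqref{pde}.

\subsection{Earlier work}

The existence and uniqueness of tight maps is listed as open by Backus and Ng \cite{BN}. See \cite[Section 2]{Moser26} for a recent account of vectorial problems in $L^\infty$. Sheffield and Smart \cite[Proposition 2.1]{SS} found two tight extensions on an infinite graph by chaining gadgets that amplify a perturbation. We borrow the idea of an infinite chain of amplifiers for Theorem \ref{Cl}. Their gadget uses a branch point of the graph, and ours is of a different kind.

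For the infinity Laplace system of the Frobenius norm, non-uniqueness of smooth solutions is due to Katzourakis \cite{Katz} and Katzourakis and Shaw \cite{KS}. Their examples solve an eikonal equation, and show that this other system does not detect minimality. The maps constructed here are all tight, hence AML.

The linearization of the planar equation $\Delta_\infty f=0$ in hodograph variables goes back to Aronsson \cite{Aronsson}. The resulting heat equation, and the equivalent description of the gradient flow lines by inverse curvature flow, are used in the scalar theory by Brustad \cite{Brustad}, Moser \cite{Moser22} and Xu \cite{Xu}. We steer the heat equation by means of Gevrey Cauchy data, as is done in control theory \cite{LMR}.

\subsection{Notation and preliminaries}

We identify $\R^2$ with $\C$ and write $x\cdot y$ for the real inner product. Matrices carry the operator norm, so $\Lu u=|Du|$ for $C^1$ maps. A map is \emph{$p$-harmonic} if it minimizes $\int|Du|^p$ for its own boundary values. A function of $(\theta,t)$ is \emph{caloric} if it satisfies $W_t=W_{\theta\theta}$.

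Let $u:\bar U\to\C$ be Lipschitz and $C^1$ in $U$, and set $U_s:=\{\Lu u>s\}$ for $s\geq0$. A \emph{competitor at level $s$} is a Lipschitz map $v:\bar U\to\R^m\supseteq\C$ with $v=u$ on $\partial U$ and $\Lu v\leq\Lu u$ on $U_s$. We call $u$ \emph{rigid} if, for all $s$ and $m$, every such competitor equals $u$ on $U_s$. A rigid map is tight as a map into every $\R^m$, $m \geq 2$. Indeed, a tighter $v$ is a competitor at level $s=\sup\{\Lu v:\Lu v>\Lu u\}$, and $\Lu v<\Lu u$ somewhere in the open set $U_s$.

A Lipschitz curve $\zeta$ is \emph{taut} if $|(u\circ\zeta)'|=\Lu u(\zeta)|\zeta'|$ almost everywhere. If $v$ is a competitor at level $s$ and $w:=v-u$, then the derivatives along a taut curve in $U_s$ satisfy $|u'+w'|\leq|u'|$. That is,
\begin{equation}\label{taut}
2u'\cdot w'+|w'|^2\leq0 .
\end{equation}

\section{Infinity harmonic fans and the heat equation}

Both constructions use the infinity harmonic fans of \cite[Section 3.4]{SS}, written in hodograph variables. Let $W>0$ be caloric on a simply connected domain. The heat equation makes the right-hand sides of
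\begin{equation}\label{hodo}
df=W\,d\theta+W_\theta\,dt,\qquad dz=e^{t-i\theta}(i\,df-W\,dt)
\end{equation}
closed. They define a real function $f$ and a local diffeomorphism $z$, up to additive constants. Given real functions $h_0$ and $\Theta$ of $t$, set $b:=e^{i\Theta}$ and $h:=h_0+\Theta'f$, and let $c(t)$ solve $c'=-h_0b$. Then
\begin{equation}\label{fan}
u:=c+ifb\qquad\text{satisfies}\qquad du=b\,(i\,df-h\,dt).
\end{equation}
Every function $h$ that is affine in $f$ for each fixed $t$ arises in this way. We call $z\mapsto u$ the \emph{fan} with data $(W,h)$.

\begin{lemma}\label{Fan}
Suppose $z$ is injective and $|h|\leq W$. As a function of $z$, the map $u$ has singular values $e^{-t}$ and $e^{-t}|h|/W$. The curves on which $t$ is constant are taut and have straight images. If $|h|<W$ and the data are smooth, then $u$ is a classical solution of \eqref{pde}. If $u$ is Lipschitz on a bounded open set $U$ in the range of $z$, then it is rigid on $U$.
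\end{lemma}

\begin{proof}
By \eqref{hodo} and \eqref{fan}, the orthonormal vectors $a:=ie^{-i\theta}$ and $e^{-i\theta}$ satisfy
\begin{equation}\label{Du}
Du\,(ie^{-i\theta})=ie^{-t}b,\qquad Du\,(e^{-i\theta})=e^{-t}(h/W)\,b .
\end{equation}
The field $a$ is tangent to the level curves of $t$, and $u_a$ depends only on $t$. This gives all but the last claim. Each point of $U_s$ lies on an arc of a level curve of $t$ that runs in $U_s$ and has both ends on $\partial U$. Parameterize it by $f$, so that $u'$ is constant. Integrating \eqref{taut} gives $w=0$ on the arc.
\end{proof}

\section{Tight extensions of $z^2$}

\subsection{Halving the number of sides}

We will arrange $2\pi/\gamma$ fans around the origin, alternating between two types. A fan of type $j$ is defined for $|\theta|\leq r_j(t)$, with $W_j$ even in $\theta$, $b=1$, and $h_j(t):=W_j(r_j(t),t)$. With this choice of $h_j$ it is conformal along its two sides. Along the side $\theta=r_j(t)$ we have
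\begin{equation}\label{V}
\frac{du_j}{dt}=V_j,\qquad \frac{dz_j}{dt}=e^{t-ir_j}V_j,\qquad V_j:=-W_j+i(\partial_\theta W_j+r_j'W_j).
\end{equation}
The next lemma keeps neighboring fans attached while those of the second type shrink away. Let $\mathcal A_\gamma$ be the set of positive even Lipschitz functions $W$ on $[-\gamma/2,\gamma/2]$ such that
\[
W'\leq0\quad\text{and}\quad|(\log W)'+2\theta|\leq\gamma/20\quad\text{a.e. on }[0,\gamma/2].
\]

\begin{lemma}\label{Stage}
There are $\ep,\gamma_0>0$ with the following property. Let $0<\gamma\leq\gamma_0$ and $W^0\in\mathcal A_\gamma$. Then there are $T\leq2\gamma/\sqrt\ep$, Lipschitz functions $r_1,r_2$ on $[0,T]$, and positive even caloric functions $W_j$ on $\{|\theta|\leq r_j(t)\}$ with initial value $W^0$, such that $\partial_\theta W_j$ is continuous up to the sides for $0<t<T$ and
\begin{enumerate}
\item $r_1+r_2=\gamma$, $r_j(0)=\gamma/2$, $r_j>0$ on $[0,T)$, and $r_2(T)=0$;
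\item $h_2=e^{-\ep t}h_1$, $V_1=e^{2i\gamma}\bar V_2$, and $V_1$ is a positive multiple of
\[
e^{i\gamma}\bigl(-1+i\cot\gamma\,\tanh(\ep t/2)\bigr);
\]
\item $-3\gamma W_j\leq\partial_\theta W_j<0$ for $0<\theta<r_j(t)$ and $0<t<T$;
\item $W_1(\cdot,T)\in\mathcal A_{2\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose $\ep$ small and then $\gamma_0$. Constants in $O(\cdot)$ may depend on $\ep$. For $0\leq t\leq T_0:=2\gamma/\sqrt\ep$, let
\[
\rho:=e^{-\ep t},\qquad Q:=\frac{\rho+\rho^{-1}-2\cos2\gamma}{\sin2\gamma}.
\]
Then $Q(0)=2\tan\gamma$, $2\gamma\leq Q\leq(2+3\ep)\gamma$, and $0\leq Q'\leq1$. We solve the following problem for $\phi(\theta,t)$, $0\leq\theta\leq\gamma$, and $r(t)$:
\begin{equation}\label{fbp}
\begin{aligned}
\phi_t&=\phi_{\theta\theta}+\phi_\theta^2+\ep\one_{\theta>r}-Q\delta_r,& \phi_\theta(0,t)&=\phi_\theta(\gamma,t)=0,\\
r'&=\frac{\cos2\gamma-\rho}{\sin2\gamma}-\phi_\theta(r-,t),& r(0)&=\gamma/2,
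\end{aligned}
\end{equation}
with $\phi(\theta,0)=\log W^0(\min\{\theta,\gamma-\theta\})$. Here $\delta_r$ is the Dirac mass at $\theta=r(t)$.

\emph{Existence.} Write $\phi=\chi+QK$, where $K:=(\theta-r)_+-\theta^2/(2\gamma)$. While $0<r<\gamma$, the problem is equivalent to Neumann conditions for $\chi$ together with
\begin{align}
\chi_t-\chi_{\theta\theta}+Q/\gamma&=F:=(\chi_\theta+QK_\theta)^2+(\ep+Qr')\one_{\theta>r}-Q'K,\label{chi}\\
r'&=\frac{\sinh\ep t}{\sin2\gamma}+\frac Q\gamma\Bigl(r-\frac\gamma2\Bigr)-\chi_\theta(r,t).\label{rode}
\end{align}
Initially $|\chi_\theta|\leq\gamma/20+O(\gamma^3)$.

Consider pairs of measurable functions $\xi(\theta,t)$ and $\eta(t)$, bounded by $\gamma/15$, with the $L^2$ topology. Solve \eqref{rode} on $[0,T_0]$ with $\eta$ in place of $\chi_\theta(r,t)$. This gives
\begin{equation}\label{rest}
r=\frac\gamma2+\frac{\ep t^2}{4\gamma}+O(\gamma^2),\qquad r'=\frac{\ep t}{2\gamma}+O(\gamma).
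\end{equation}
Form $F$ with $\xi$ in place of $\chi_\theta$. Then $|F|\leq\ep+O(\gamma)\leq2\ep$. Now solve \eqref{chi}. The Neumann heat semigroup of $[0,\gamma]$ does not increase Lipschitz constants. It maps functions bounded by $1$ to functions with derivative at most $Ct^{-1/2}e^{-t/\gamma^2}$, where $C$ is absolute. The term $Q/\gamma$ does not affect $\chi_\theta$. Hence
\[
|\chi_\theta|\leq\gamma/20+O(\gamma^3)+4C\ep\gamma\leq\gamma/15 .
\]
So $(\xi,\eta)\mapsto\bigl(\chi_\theta,\chi_\theta(\min\{r,\gamma\},t)\bigr)$ preserves our set of pairs. The contribution of the initial data to $\chi_\theta$ is fixed, bounded, and continuous for $t>0$. By parabolic $L^p$ estimates, the contribution of $F$ is bounded in a H\"older space and depends continuously on $(\xi,\eta)$. The map is therefore continuous and compact, and Schauder's theorem gives a fixed point. By \eqref{rest}, $r\geq\gamma/3$, and $r$ crosses $\gamma$ transversally at a unique time $T<T_0$.

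\emph{Matching.} Let $r_1:=r$ and $r_2:=\gamma-r$. For $0\leq\theta\leq r_j$, let
\[
W_1(\theta,t):=e^{\phi(\theta,t)},\qquad W_2(\theta,t):=\rho\,e^{\phi(\gamma-\theta,t)},
\]
and extend evenly. These functions are caloric, and $h_2=\rho h_1$. Since $\phi_\theta$ jumps by $Q$ at $r$, the equation for $r'$ in \eqref{fbp} gives
\[
V_1=\frac{ih_1(e^{2i\gamma}-\rho)}{\sin2\gamma},\qquad V_2=\frac{ih_1(\rho e^{2i\gamma}-1)}{\sin2\gamma}.
\]
This proves (2), because $i(e^{2i\gamma}-\rho)=e^{i\gamma}\bigl(-(1+\rho)\sin\gamma+i(1-\rho)\cos\gamma\bigr)$.

\emph{Monotonicity.} We have $|\phi_\theta|\leq\gamma/15+Q\leq3\gamma$. For $\theta<r$,
\[
|\phi_\theta+2\theta|=|\chi_\theta-(Q/\gamma-2)\theta|\leq\gamma/10 .
\]
Thus $\partial_\theta W_1<0$ for $\theta\geq\gamma/4$. The maximum principle on $0<\theta<\gamma/4$ gives $\partial_\theta W_1\leq0$ there as well, and (4) follows. For $W_2$, consider
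\[
q:=\chi_\theta+Q(1-\theta/\gamma)=\phi_\theta+Q\one_{\theta<r}.
\]
This function lies in $L^2_tH^1_\theta$, and it is nonnegative at $t=0$, $\theta=0$ and $\theta=\gamma$. Differentiating \eqref{chi}, we find in the weak sense
\[
q_t-q_{\theta\theta}-2\phi_\theta q_\theta
=Q'\one_{\theta<r}+\bigl(\ep+Qr'+\phi_\theta(r+)^2-\phi_\theta(r-)^2\bigr)\delta_r .
\]
The coefficient of $\delta_r$ is $\ep+O(\gamma)>0$. So $q\geq0$ by the weak maximum principle, which says that $\partial_\theta W_2\leq0$ for $\theta\geq0$. Since $W^0$ is not constant, the strong maximum principle and analyticity in $\theta$ make both inequalities strict in the interior.
\end{proof}

\subsection{The construction}

Call a solution from Lemma \ref{Stage} a \emph{stage of angle $\gamma$}. Set $\gamma_k:=2^{-k}\pi$ and fix a large $k_0$. By (4) we can run stages of angles $\gamma_N,\gamma_{N-1},\dots,\gamma_{k_0}$ in succession, starting from $e^{-\theta^2}\in\mathcal A_{\gamma_N}$. Stages can be multiplied by positive constants. The estimates in the proof show that the stages of a given angle with $W^0(0)=1$ form a compact family, on which $T$ and $W_1(\cdot,T)$ are continuous. Letting $N\to\infty$ along a diagonal subsequence, we obtain stages of all angles $\gamma_k$, $k\geq k_0$, such that each begins with the final profile of its predecessor. Their total duration is finite, so we may place them on a time interval $(0,t_*]$.

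For $t\geq t_*$ we add a last stage, with $\gamma=2\gamma_{k_0}$ and $r_1=r_2=\gamma/2$. Here $W_1=W_2$ solves the heat equation with $W_\theta=\mp W\tan\gamma$ at $\theta=\pm\gamma/2$. Then (2) holds with $\ep=0$, and (3) follows from the maximum principle for $W_\theta/W$.

In each stage let $z_j\mapsto u_j$ be the fan with data $(W_j,h_j)$ and $b=1$, with $z_j$ and $u_j$ real on $\theta=0$. Replacing $\theta$ by $-\theta$ conjugates both. For each integer $l$ we define
\begin{equation}\label{defu}
u\bigl(e^{il\gamma}z_j(\theta,t)\bigr):=e^{2il\gamma}u_j(\theta,t),\qquad|\theta|\leq r_j(t),
\end{equation}
where $j=1$ for even $l$ and $j=2$ for odd $l$. Neighboring pieces fit together if
\begin{equation}\label{match}
z_1(r_1,t)=e^{i\gamma}\,\overline{z_2(r_2,t)},\qquad u_1(r_1,t)=e^{2i\gamma}\,\overline{u_2(r_2,t)} .
\end{equation}
At the start of a stage we take $z_1=z_2$ and $u_1=u_2$. Then \eqref{match} says that $e^{-i\gamma/2}z_1$ and $e^{-i\gamma}u_1$ are real at $\theta=\gamma/2$. This determines the two real constants of integration. By \eqref{V} and Lemma \ref{Stage}(1,2), the two sides of each equation in \eqref{match} have the same time derivative, so \eqref{match} persists. At the end of the stage it says that $e^{-i\gamma}z_1$ and $e^{-2i\gamma}u_1$ are real at $\theta=\gamma$. This is the normalization of the next stage. For each $t>0$ the arcs $e^{il\gamma}z_j(\cdot,t)$ therefore form a closed curve $\Gamma_t$, which depends continuously on $t$.

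\begin{lemma}\label{Geom}
The curves $\Gamma_t$ are simple and disjoint, and they fill a punctured disc about the origin. Multiply all the $W_j$ by one constant so that its radius is $1$. Then \eqref{defu}, extended by $u(0)=0$ and by $z^2/2$ for $|z|\geq1$, defines a $C^1$ map with $\Lu u=e^{-t}$ on $\Gamma_t$.
\end{lemma}

\begin{proof}
Let $x_j:=z_j(0,t)\in\R$. The part of $\Gamma_t$ from $x_1$ to $e^{i\gamma}x_2$ has unit tangent $i+O(\gamma)$. By Lemma \ref{Stage}(2,3), its length is $\gamma e^tW_1(0,t)(1+O(\gamma))$. Taking the imaginary part of $x_2-e^{-i\gamma}x_1$, we get
\[
x_1=e^tW_1(0,t)(1+O(\gamma)).
\]
Hence $z=x_1(1+O(\gamma))$ on this part of $\Gamma_t$, and $\arg z$ increases strictly from $0$ to $\gamma$. By symmetry $\Gamma_t$ is a polar graph $|z|=R(\alpha,t)$, with $R=x_1(1+O(\gamma))$. The function $R$ is locally Lipschitz. Off the curves where two pieces meet, \eqref{hodo} gives $R_t=-x_1(1+O(\gamma))<0$. In particular $(\log x_1)'=-1+O(\gamma)$. So $R$ tends uniformly to a positive constant as $t\to0$, and to zero as $t\to\infty$. This proves the first claim.

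We have $h_j\leq W_j$ by Lemma \ref{Stage}(3), so $|Du|=e^{-t}$. By \eqref{Du}, on the side $\theta=\pm r_j$ of the $l$th piece, $Du$ is multiplication by $e^{-t+i(l\gamma\pm r_j)}$. Since $r_1+r_2=\gamma$, these values agree for neighboring pieces. Thus $u$ is $C^1$ in the punctured disc, and $Du\to0$ at the origin. Also $h_j/W_j=1+O(\gamma^2)$, so the derivative of $u-z^2/2$ tends to zero uniformly as $|z|\to1$. Hence $u-z^2/2$ is constant on the unit circle. The symmetry $u(iz)=-u(z)$ shows that this constant and the limit of $u$ at the origin both vanish.
\end{proof}

\subsection{Tightness}

\begin{proof}[{\bf Proof of Theorem \ref{Web}}]
The required map is $2u$, with $u$ as in Lemma \ref{Geom}. Property (1) is clear, and (2) follows from Lemma \ref{Stage}(3). We show that $u$ is rigid on $B_R(0)$. Let $v$ be a competitor at level $s$, and let $w:=v-u$. All the curves below are taken inside $U_s$.

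For $g\in O(2)$, define $\hat g\in O(2)$ by $\hat g(z^2)=(gz)^2$. Suppose that $u\circ g=\hat g\circ u$ on some invariant region for all $g$ in a closed subgroup $\mathcal G$. Let $w^*$ be the average over $\mathcal G$ of $\hat g^{-1}\circ w_\C\circ g$, where $w_\C$ is the component of $w$ in $\C$. Averaging \eqref{taut}, we obtain along each taut curve
\begin{equation}\label{avg}
2u'\cdot(w^*)'+\operatorname*{avg}_{g\in\mathcal G}|(w\circ g)'|^2\leq0 .
\end{equation}

On $1\leq|z|\leq R$ take $\mathcal G=O(2)$. Then $w^*(re^{i\alpha})=y(r)e^{2i\alpha}$ with $y$ real, and all curves are taut. Circles give $y\leq0$, and rays give $y'\leq0$. Since $y(R)=0$, we have $y=0$. Now \eqref{avg} shows that $w=0$ on this part of $U_s$. We may therefore assume that $s<1$ and that $w=0$ on the unit circle.

In a stage of angle $\gamma$, let $\mathcal G$ be generated by the reflections in $\R$ and $e^{i\gamma}\R$. Then $w^*$ maps these two lines into $\R$ and $e^{2i\gamma}\R$, respectively. Let $Z(t):=z_1(r_1(t),t)$, and write
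\[
y(t):=w^*(Z(t))=e^{i\gamma}(-A+iB\tan\gamma)
\]
with $A$ and $B$ real. The two arcs of $\Gamma_t$ that run from the two lines to $Z(t)$ are taut. Their images have the constant directions $i$ and $-ie^{2i\gamma}$. Integrating \eqref{avg} along them gives $y\cdot i\leq0$ and $y\cdot(-ie^{2i\gamma})\leq0$. That is,
\[
|B|\leq A .
\]
The curve $Z$ is also taut, by \eqref{V}, so $V_1\cdot y'\leq0$. If the stage begins at $t_0$, then Lemma \ref{Stage}(2) turns this into
\[
A'+\tau B'\leq0,\qquad\tau:=\tanh\bigl(\ep(t-t_0)/2\bigr),
\]
with $\tau=0$ in the last stage. The function $M:=A+\tau B$ satisfies $M\geq(1-\tau)A$ and $M'\leq\tau'A\leq\tau'M/(1-\tau)$. So $(1-\tau)M$ is nonincreasing, and
\[
A(t)\leq(1-\tau)^{-2}A(t_0)\leq e^{2\ep(t-t_0)}A(t_0).
\]

At the end of the stage, $Z$ lies on $e^{i\gamma}\R$. The group of the next stage has index two in $\mathcal G$, and the other coset contains the reflection that fixes $Z$. At this time the old value of $y$ is therefore the projection of the new value onto $e^{2i\gamma}\R$. So $A$ is divided by $\cos\gamma$ in passing to the next stage.

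The product $\prod_{k\geq k_0}\cos\gamma_k$ is positive. Also $A(t)\to0$ as $t\to0$, because $w$ vanishes on the unit circle. It follows that $A=B=0$ whenever $e^{-t}>s$. Returning to \eqref{avg} with $y=0$, we see that $w$ is constant on each $\Gamma_t$ and along $Z$. Hence $w=0$ on $U_s$.
\end{proof}

\begin{remark}\label{pz2}
For each $p>1$, the only $p$-harmonic extension of $z^2$ from the unit circle is $z^2$ itself. Given an extension $v$, let $\varphi(r)$ and $m(r)$ be the means of $v\cdot e^{2i\alpha}$ and $|Dv|$ over the circle of radius $r$. Then $\varphi'\leq m$, and integration by parts in $\alpha$ gives $2\varphi\leq rm$. Therefore
\[
1=\int_0^1(r^p\varphi)'\,dr\leq(1+p/2)\int_0^1r^pm\,dr .
\]
H\"older's inequality now bounds $\int|Dv|^p$ from below, with equality for $z^2$. Equality forces $|Dv|=2r$ and $v_r=2re^{2i\alpha}$.
\end{remark}

\section{Two classical solutions}

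We start with a fan $u$ and perturb its scalar function $f$ by a small caloric function $\psi$. We then look for two curves $\theta=\theta_\pm(t)$ along which $u$ agrees with a fan over the perturbed function. When $\psi$ is even in $\theta$, we will find that to leading order $\theta_-=-\theta_+$ and $\theta_+'=G(\theta_+,t)$, where
\begin{equation}\label{G}
G(\theta,t):=-\frac{\psi_{\theta\theta}(\theta,t)}{\psi_\theta(\theta,t)}
+\frac{h(\theta,t)\,h(-\theta,t)}{f(\theta,t)-f(-\theta,t)}\Bigl(\frac1{W(\theta,t)}+\frac1{W(-\theta,t)}\Bigr).
\end{equation}
In the scalar case $h=0$ this says that $\psi$ is constant along the boundary, and the maximum principle applies. We first show that the second term allows $\psi$ to grow from nothing.

\subsection{A chain of amplifiers}

Define $Y$ by $dY=W\,dt-\theta\,df$. This form is closed, and $(f,Y)$ is a local diffeomorphism. For small $\theta$ and $t$, the map $z$ is approximately $-Y+if$.

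\begin{lemma}\label{Amp}
There are constants $\omega>1$ and $\mu>8\omega$, a smooth function $r>0$ on $(0,\infty)$, and smooth functions $W,\psi,h$ near $\Omega:=\{t>0,\ |\theta|\leq r(t)\}$ such that
\begin{enumerate}
\item $W$ and $\psi$ are caloric, $\psi$ is even in $\theta$, and $\psi_\theta<0$ for $0<\theta\leq r(t)$;
\item $h$ is affine in $f$ for each $t$, $|h|<W$, and $r'=G(r,t)$;
\item $r(4t)=2r(t)$, and the substitution $(\theta,t)\mapsto(2\theta,4t)$ multiplies $W$ and $h$ by $\omega$ and $\psi$ by $\mu$;
\item if $f$ and $Y$ are normalized to vanish as $t\to0$, then $Y>0$ and $(f,Y)$ is injective on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $W$, $\psi$ and $r$, let $\ell(\cdot,t)$ be the affine function of $f$ that equals $W$ at $\theta=\pm r(t)$. We take $h:=\sqrt\kappa\,\ell$, where, suppressing $t$,
\[
\kappa:=\Bigl(r'+\frac{\psi_{\theta\theta}(r)}{\psi_\theta(r)}\Bigr)\frac{f(r)-f(-r)}{W(r)+W(-r)} .
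\]
Then (2) reduces to
\begin{equation}\label{adm}
0<\kappa<\min_{|\theta|\leq r}(W/\ell)^2 .
\end{equation}
This confines $r'$ to an open interval that depends continuously on $(r,t)$. A piecewise smooth $r$ is therefore enough, since its corners can be rounded.

We build one \emph{cycle} on a time interval $[-T,3]$, in three phases. We choose in turn a large $C_0$, a small $r_0$, and a large $T$. Set $r_1:=r_0e^{-2C_0}/2$ and $\varrho:=r_1e^{-3T/4}$.

\emph{Phase 1: $-T\leq t\leq0$.} Let
\[
W=e^{\theta+t},\qquad\psi=\mathrm{const}-e^{3t}\cosh(\sqrt3\,\theta),\qquad r=\varrho e^{-3t/4}\leq r_1 .
\]
Here $f-W$ is constant, so $\ell=W$. Moreover
\[
\kappa=\bigl(-\tfrac34r+\sqrt3\coth(\sqrt3\,r)\bigr)\tanh r=1-\tfrac1{12}r^2+O(r^4),
\]
and \eqref{adm} holds.

\emph{Phase 2: $0\leq t\leq1$.} Take $\varrho'\in(\varrho,2\varrho)$, and fix the constant in $\psi$ by $\psi(\varrho',0)=0$. Continue $W$ and $\psi$ as the heat flows on $\R$ of $W(\cdot,0)\one_{|\theta|<2\varrho}$ and $\psi(\cdot,0)_+$. These continuations are smooth across $t=0$ for $|\theta|<\varrho'$. Their masses are $m_W\asymp\varrho$ and $m_\psi\asymp\varrho^3$. For $t>0$ we have $\psi_\theta<0$ when $\theta>0$, and $\psi_t=\psi_{\theta\theta}<0$ when $\theta=0$.

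As $\varrho'$ goes from $\varrho$ to $2\varrho$, the value $\psi(\varrho,0)$ goes from $0$ to a number of order $\varrho^2$, while $\psi(r_0,1)\asymp\varrho^3$. For large $T$ there is thus a largest $\varrho'$ at which these two values agree. Take $\varrho'$ slightly larger. Let $H(t)$ be the decreasing affine function with $H(0)=\psi(\varrho,0)$ and $H(1)=\psi(r_0,1)$, and define $r$ by $\psi(r,t)=H(t)$. This is possible because $\psi(0,t)\geq\psi(0,1)>H(t)>0$. Then $r(0)=\varrho$, $r(1)=r_0$, and
\[
r'+\psi_{\theta\theta}/\psi_\theta=H'/\psi_\theta>0 .
\]
As $\varrho'$ decreases to the critical value, $H'\to0$ and the other quantities converge. So \eqref{adm} holds.

\emph{Phase 3: $1\leq t\leq3$.} We steer $W$ and $\psi$ to
\begin{equation}\label{goal}
m_W\,e^{\theta/2+(t-3)/4}\qquad\text{and}\qquad\mathrm{const}-m_\psi\,e^{3(t-3)/4}\cosh(\sqrt3\,\theta/2).
\end{equation}
Suppose that $A(t)$ and $B(t)$ are Gevrey of order $3/2$, meaning that their $j$th derivatives are bounded by $C^{j+1}j!^{3/2}$. Then
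\[
\sum_{j\geq0}\Bigl(A^{(j)}(t)\frac{\theta^{2j}}{(2j)!}+B^{(j)}(t)\frac{\theta^{2j+1}}{(2j+1)!}\Bigr)
\]
converges with all derivatives to a caloric function with Cauchy data $(A,B)$ on $\theta=0$. Fix a cutoff in this class, with values in $[0,1]$, equal to $1$ for $t\leq2$ and to $0$ for $t\geq5/2$. Use it to interpolate the Cauchy data of $W$ and of $\psi_\theta$ between those of the heat flows and those of \eqref{goal}. Recover $\psi$ from $\psi_t=\psi_{\theta\theta}$. It remains even.

The heat flows, divided by their masses, are averages of small translates of the heat kernel. So $W/m_W$ and $\psi_\theta/m_\psi$ are bounded with all derivatives on $[-1,1]\times[1,3]$, uniformly in small $\varrho$. On $\theta=0$, the functions $W/m_W$ and $-\psi_{\theta\theta}/m_\psi$ are uniformly positive. Let $r:=r_0e^{-C_0(t-1)}$. Taylor expansion gives
\[
\kappa=1-C_0r^2+O(r^2+C_0r^4),\qquad W/\ell=1+O(r^2),
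\]
with absolute constants. So \eqref{adm} holds when $C_0$ is large and $r_0$ is small.

\emph{The chain.} We have $r(3)=2r(-T)$. Near $t=3$ the functions \eqref{goal} are those of Phase 1 near $t=-T$, with $\theta$ stretched by $2$ and time by $4$, and with $W$ and $\psi$ multiplied by
\[
\omega:=m_We^{T}\asymp r_1e^{T/4}\qquad\text{and}\qquad\mu:=m_\psi e^{3T}\asymp r_1^3e^{3T/4}.
\]
For large $T$ we have $\omega>1$ and $\mu>8\omega$. Translate time so that the cycle occupies an interval $[t_0,4t_0]$, and continue it in both directions by scaling. After adding a constant to $\psi$, we have (1), (2) and (3).

\emph{Injectivity.} We use the original time variable of a cycle. Note that $Y(\theta,t)\leq Y(0,t)$. Also $Y$ increases strictly with $t$ along $\theta=0$ and along every level curve of $f$.

For $-T-\frac18\leq t\leq2$, our formulas define a positive $W$ for all $\theta\in\R$. The range of $f(\cdot,t)$ is a fixed half-line for $t\leq0$. For $t>0$ it is the fixed interval between $f(\pm2\varrho,0)$. So every level curve of $f$ can be followed backwards through this time interval, crossing $t=0$ at some $|\theta|<2\varrho$. Hence $(f,Y)$ is injective for these times.

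For $1\leq t\leq3$, two points of $\Omega$ with the same $Y$ are within distance $O(r_0)$ of each other. By the inverse function theorem, $(f,Y)$ is injective for these times too.

Finally, in Phases 1 and 3 we have $Y(0,t)-Y(\theta,t)\leq Cr_0^2W(0,t)$, and so $Y(\theta,t)>Y(0,t-\frac18)$. In Phase 2, following a level curve of $f$ back to time $0$ gives $Y(\theta,t)>Y(0,-\frac18)$. These bounds show that $Y>0$. They also show that any two points with the same $Y$ fall under one of the two cases already treated. The smallness required of $r_0$ does not depend on $T$.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[{\bf Proof of Theorem \ref{Cl}}]
Let $z\mapsto u$ be the fan with the data $(W,h)$ of Lemma \ref{Amp}. We normalize it so that $z,f,u,\Theta\to0$ as $t\to0$, and we work with small $t$. Direct differentiation shows that
\[
\tilde W:=W+\psi_\theta+\psi_{\theta t},\qquad
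\tilde f:=f+\psi+\psi_t,\qquad
\tilde z:=z+e^{t-i\theta}(i\psi_t-\psi_\theta)
\]
also satisfy \eqref{hodo}. The map $v$ will be a fan over $\tilde W$.

\emph{Step 1: scaling.} On the cycle $[4^{-k}t_0,4^{1-k}t_0]$, set
\[
\sigma:=2^{-k},\qquad\lambda:=\omega^{-k},\qquad\delta:=(8\omega/\mu)^k,\qquad(\theta,t)=(\sigma\hat\theta,\sigma^2\hat t).
\]
Until Step 5 we divide $W,h,\psi,f,z,u$ by $\lambda$. Then $W$, $h$, $f/\sigma$, $\Theta/\sigma$ and $\psi/(\delta\sigma^3)$ are functions of $(\hat\theta,\hat t)$ that do not depend on $k$. We may regard $\sigma$ and $\delta$ as independent small parameters. By \eqref{hodo}, the map
\begin{equation}\label{resc}
(\hat\theta,\hat t)\mapsto(\sigma^{-1}\Im z,\,-\sigma^{-2}\Re z)
\end{equation}
depends smoothly on $\sigma$, and at $\sigma=0$ it is the local diffeomorphism $(f,Y)$. The corresponding map for $\tilde z$ is smooth in $(\sigma,\delta)$ and differs from \eqref{resc} by $O(\delta)$. So $\tilde z(\theta,t)=z(\theta_1,t_1)$ for a point $(\theta_1,t_1)$ at rescaled distance $O(\delta)$ from $(\theta,t)$. Define real functions $P$ and $N$ of $(\theta,t)$ by
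\[
E(\theta,t):=u(\theta_1,t_1)=c(t)+b(t)\bigl(i(\tilde f-P)-N\bigr).
\]
Thus $E$ is the map $u$ in the coordinates $\tilde z$. We claim that
\begin{equation}\label{PN}
P=\psi+O(\delta^2\sigma^3),\qquad N=h\psi_\theta/W+O(\delta^2\sigma^2).
\end{equation}

To see this, integrate \eqref{hodo} and \eqref{fan} along the segment from $(\theta,t)$ to $(\theta_1,t_1)$. On this segment $f$ varies by $O(\delta\sigma)$, $t$ by $O(\delta\sigma^2)$, and $W$ and $h$ by $O(\delta)$. The ratios of $e^{t-i\theta}$ and $b$ to their initial values are $1+O(\delta\sigma^2)+iO(\delta\sigma)$. With $\Delta f$ and $\Delta t$ the increments of $f$ and $t$, we obtain
\begin{align*}
i\psi_t-\psi_\theta&=i\bigl(\Delta f+O(\delta^2\sigma^3)\bigr)-W\Delta t+O(\delta^2\sigma^2),\\
\bar b\,\bigl(E-u(\theta,t)\bigr)&=i\bigl(\Delta f+O(\delta^2\sigma^3)\bigr)-h\Delta t+O(\delta^2\sigma^2),
\end{align*}
with real error terms. This gives \eqref{PN}. The errors in \eqref{PN} are smooth in $(\hat\theta,\hat t,\sigma,\delta)$, so they are smooth multiples of the indicated monomials. They may therefore be differentiated in the rescaled variables, as may the errors in the next step.

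\emph{Step 2: the equation for the boundary.} Subscripts $\pm$ denote values at $(\theta_\pm,t)$, and $[F]:=F_+-F_-$. We first require that $|[E]|=[\tilde f]$, or equivalently
\[
2[\tilde f][P]=[P]^2+[N]^2 .
\]
By \eqref{PN} this reads $[\psi]/(\delta\sigma^3)=O(\delta)$. For $\theta_+$ near $r(t)$, the implicit function theorem gives a smooth solution $\theta_-=-\theta_++O(\delta\sigma)$. We can then write
\[
[E]=i[\tilde f]\,\tilde b,\qquad\tilde b=be^{i\beta},\qquad\sin\beta=[N]/[\tilde f]=O(\delta\sigma).
\]
Given a function $\theta_+(t)$, define $v$ at the point $\tilde z(\theta,t)$ by
\begin{equation}\label{defv}
v:=E_++i(\tilde f-\tilde f_+)\,\tilde b,\qquad\theta_-\leq\theta\leq\theta_+ .
\end{equation}
Then $v=E$ on both curves $\theta=\theta_\pm$. Moreover, $v$ has the form \eqref{fan} exactly when
\begin{equation}\label{orth}
\Im\bigl(e^{-i\beta}\,\bar b\,E_+'\bigr)=\tilde f_+' ,
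\end{equation}
where primes are total derivatives in $t$. Along either curve,
\begin{equation}\label{Ep}
\bar b\,E'=i\bigl(\tilde f'-P'-\Theta'N\bigr)-\bigl(h_0+\Theta'(\tilde f-P)+N'\bigr).
\end{equation}
So \eqref{orth} is an affine equation for $\theta_+'$, of the form
\[
P_+'=\beta h_+-\Theta'N_++O(\delta^2\sigma)+O(\delta^2\sigma^2)\,\theta_+' .
\]
Since $\Theta'=[h]/[f]$, the main term on the right is
\[
\frac{h_-N_+-h_+N_-}{[f]}+O(\delta^2\sigma)
=\frac{h_+h_-}{[f]}\Bigl[\frac{\psi_\theta}W\Bigr]+O(\delta^2\sigma).
\]
The main term on the left is $\psi_\theta\theta_+'+\psi_{\theta\theta}$. Recall that $\psi_\theta$ is odd, and that $|\psi_\theta|\asymp\delta\sigma^2$ near $\theta=r$. We conclude that \eqref{orth} is equivalent to an ordinary differential equation
\begin{equation}\label{ode}
\theta_+'=G(\theta_+,t)+O(\delta/\sigma).
\end{equation}

\emph{Step 3: a solution issuing from $t=0$.} Let $s:=\log t$ and $x:=(\theta_+-r)/\sqrt t$. We have $\delta\asymp e^{\nu s}$ for some $\nu>0$. By Lemma \ref{Amp}(2,3), equation \eqref{ode} becomes
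\[
\frac{dx}{ds}=q(s)x+\mathcal R(x,s),\qquad|\mathcal R|\leq C(x^2+e^{\nu s}),\qquad|\mathcal R_x|\leq C(|x|+e^{\nu s}),
\]
where $q$ is periodic. Let $\bar q$ be its mean, and choose $\nu'\in(0,\nu)$ different from $\bar q$. In the norm $\sup_{s\leq s_0}e^{-\nu's}|x(s)|$, the operator $d/ds-q$ has a right inverse that is bounded independently of $s_0$. It is given by integrating from $-\infty$ if $\nu'>\bar q$, and from $s_0$ otherwise. When $s_0$ is very negative, the contraction mapping theorem gives a solution with $|x|\leq e^{\nu's}$.

With this $\theta_+$, the map $v$ is a fan with some data $(\tilde W,\tilde h)$. By \eqref{Ep},
\[
\tilde h_\pm=-\Re\bigl(e^{-i\beta}\,\bar b\,E_\pm'\bigr)=h_\pm+O(\delta).
\]
Since $\tilde h$ is affine in $\tilde f$, it follows that $\tilde h=h+O(\delta)$. Also $\tilde W=W+O(\delta)$. Hence $|\tilde h|<\tilde W$ between the two curves when $t$ is small. At $\theta=0$,
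\[
\Im\bigl(\bar b\,(v-E)\bigr)=\psi(0,t)-\psi(\theta_+,t)+O(\delta^2\sigma^3)>0 ,
\]
so the two fans differ.

\emph{Step 4: closing the domain.} We stop the construction in a cycle with very large $k$, and use the time variable of the proof of Lemma \ref{Amp} in that cycle. Omit Phase 3, and continue $W$ and $\psi$ as heat flows on $\R$ for all later times. Multiply $h$ by a cutoff that falls from $1$ to $0$ during $[\frac12,\frac12+\eta]$. Here $\eta$ is independent of $k$, and so small that the solution of the modified equation $r'=G(r,t)$ keeps $|h|<W$ on $|\theta|\leq r$ up to time $\frac12+2\eta$. Steps 1 and 2 apply to the modified data. By continuous dependence, $\theta_+$ extends up to that time, with $|\tilde h|<\tilde W$.

Near and after time $\frac12+2\eta$, the functions $b$ and $c$ are constant and $N=\beta=0$. The conditions of Step 2 then say that $P_+=P_-$ is a constant $\tilde H$, and $v=c+i(\tilde f-\tilde H)b$. We continue $v$ by this formula, and the domain by the component of $\{P>\tilde H\}$ that adjoins it. As $k\to\infty$, the rescaled $P$ converges smoothly on compact sets to $\psi$, and the rescaled $\tilde H$ converges to a value greater than $\inf\psi$. The corresponding level curve of $\psi$ is a bounded regular arc, with a nondegenerate maximum of $t$ on $\theta=0$. This is because $\psi$ tends to its infimum at infinity, $\psi_\theta\neq0$ for $\theta\neq0$, and $\psi_t=\psi_{\theta\theta}<0$ for $\theta=0$. So for large $k$ the two curves $\theta_\pm$ join smoothly. They enclose a region $\tilde\Omega$, and $v=E$ on the part of $\partial\tilde\Omega$ where $t>0$.

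\emph{Step 5: embedding and the Lipschitz bound.} The proof of Lemma \ref{Amp}(4) also covers the last cycle. An injective local diffeomorphism on a compact set is bi-Lipschitz near that set, and remains so after a $C^1$-small perturbation. Apply this to \eqref{resc} on any fixed number of consecutive cycles. We find that $z$ and $\tilde z$ are injective there, and that they separate points at rescaled distance $d$ by at least $c_0\lambda\sigma^2d$, for some $c_0>0$. Since $Y>0$, both $-\Re z$ and $-\Re\tilde z$ are comparable to $\lambda\sigma^2$. So the images of points in distant cycles are separated by at least a constant times the larger of their two values of $\lambda\sigma^2$.

Thus both maps are injective, and $U:=\tilde z(\tilde\Omega)$ is a Jordan domain whose boundary is smooth except at the origin. The maps $u$ and $v$ are well defined on $\bar U$, with $u(0)=v(0)=0$, and they agree on $\partial U$. We have
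\[
d(u-z)=(b-e^{t-i\theta})\,i\,df-(bh-e^{t-i\theta}W)\,dt .
\]
Hence $u-z$ and its derivatives in the rescaled variables are $O(\lambda\sigma^2)$. The same holds for $v-\tilde z$. With the separation estimates, this shows that $u$ and $v$ are Lipschitz on $\bar U$ for the Euclidean distance. This proves (1), and (2) follows from Lemma \ref{Fan}.

\emph{Step 6: approximation by $p$-harmonic maps.} We treat $u$; the argument for $v$ is the same. In both coordinate systems, the slices of the domain at constant $t$ are intervals. The Legendre transform $\Lambda:=z\cdot Df-f$ is a function of $Df=ie^{-t-i\theta}$, and it is caloric by \eqref{hodo}. In these variables the scalar $p$-Laplace equation reads
\begin{equation}\label{plap}
(p-1)(\Lambda_{\theta\theta}-\Lambda_t)+\Lambda_{tt}+\Lambda_t=0 .
\end{equation}
On an open set whose time slices are intervals, every caloric function is a locally uniform limit of caloric functions on $\R^2$ \cite{Jones}. These in turn are limits of caloric polynomials \cite{Malgrange}. The caloric polynomials are spanned by the derivatives of $e^{\xi\theta+\xi^2t}$ in $\xi$ at $\xi=0$. Equation \eqref{plap} has solutions $e^{\xi\theta+\alpha_p(\xi)t}$, with $\alpha_p(\xi)\to\xi^2$ analytically near $\xi=0$. So $\Lambda$ is a $C^\infty_{\mathrm{loc}}$ limit of solutions of \eqref{plap} as $p\to\infty$. Inverting the Legendre transform gives scalar $p$-harmonic functions $f_p$ that converge to $f$ in $C^\infty$ on any given compact subset of $U$.

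Fix a curve in $U$ that crosses, transversally and once, each level curve of $t$ near those meeting $\bar V$. Let $t_p$ be equal to $t$ on this curve and constant along the gradient flow lines of $f_p$. Then $u_p:=c(t_p)+if_p\,b(t_p)$ converges to $u$ in $C^\infty(\bar V)$. For large $p$ its principal direction is that of $Df_p$. So the matrix field $|Df_p|^{p-2}\,ib(t_p)\otimes Df_p$ is a subgradient of $|\cdot|^p/p$ at $Du_p$. This field is divergence free, and therefore $u_p$ is $p$-harmonic.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[{\bf Proof of Corollary \ref{All}}]
The maps in Theorems \ref{Web} and \ref{Cl} are rigid, which settles the case $n=2$ for every $m\geq2$. For $n\geq3$, translate the planar domain $U$ into $\{x_2>1\}$, and let $\pi(x):=(x_1,|(x_2,\dots,x_n)|)$. Consider $u\circ\pi$ on the solid of revolution $\pi^{-1}(U)$. We have $\Lu(u\circ\pi)=(\Lu u)\circ\pi$. A competitor for $u\circ\pi$ restricts to a competitor for $u$ on each half-plane bounded by the $x_1$-axis. Hence $u\circ\pi$ is tight. If $u$ is a classical solution, then so is $u\circ\pi$, because its principal direction field is tangent to these half-planes. In the case of Theorem \ref{Web}, the boundary and the boundary data are real analytic.
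\end{proof}

\section{Questions}

\begin{question}
When $n=m=2$, do all Lipschitz boundary data have a tight extension? The freedom exploited in Theorem \ref{Web} may help where the conformal phase is overdetermined.
\end{question}

\begin{question}
The domain in Theorem \ref{Cl} has an oscillating cusp. Can two Lipschitz classical solutions have the same boundary values on a disc?
\end{question}

\begin{question}
Are the measure-tight extensions of \cite[Section 1.4]{SS} unique? By Theorem \ref{Cl}, either they are not, or some classical solution fails to be measure-tight.
\end{question}

\begin{question}
For fixed Lipschitz boundary data, must the $p$-harmonic extensions converge as $p\to\infty$?
\end{question}

\end{document}
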